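# Exact Basis Set Dependence of Electron Localization Measures in Amorphous Semiconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defect states in amorphous silicon appear less localized when the atomic orbital basis is enlarged. We determine analytically where this trend ends, for any atomic geometry. For Löwdin charges, and for Mulliken charges with a linear dependence threshold, the inverse participation ratio (IPR) lies below a ceiling that can only fall as orbitals are added. These charges have a complete basis limit, which we give in closed form. With unconfined orbitals, the limit makes every state look uniformly extended. In an infinite network with $M$ Hermite–Gaussian functions per atom, the IPR of every smooth localized state decays as $M^{-1/2}$, with a coefficient independent of the state and hence of the density functional. Plain Mulliken charges can be driven to any Hirshfeld partition by a vanishingly small change of confined radial functions. For a generic potential their IPR is unbounded, although the wave function converges.

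## I. INTRODUCTION

Localized gap and band tail states control transport and optical absorption in amorphous semiconductors. Their extent is usually reported through atomic charges, condensed into an IPR or an information entropy. The IPR remains a standard diagnostic for *a*-Si [1,2].

Atta-Fynn, Biswas, Ordejón and Drabold [3] examined how these numbers depend on the basis and the functional. At fixed geometry, the Mulliken charge on a dangling bond atom fell from $0.54e$ in a single-$\zeta$ (SZ) basis to $0.27e$ in a polarized double-$\zeta$ (DZP) basis. The IPR fell about threefold. Replacing LDA by GGA had a much smaller effect, of the opposite sign. They attributed the decrease to added variational freedom and mixing with band states, and expected it to level off as the basis became complete.

The basis sensitivity of population analysis is well known. Sánchez-Portal *et al.* [4] found that charge drifts to the atom with the richer basis. Lehtola, Jónsson and co-workers [5] describe Mulliken and Löwdin charges as having no complete basis limit. The usual argument, recently restated by Feniou and Toulouse [6], is that a complete basis can be placed on a single atom. More stable schemes use real space weights or minimal reference bases [7,8].

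The single-atom argument says nothing about the procedure of Ref. 3, in which all atoms are improved together. For that procedure we know of no earlier derivation of a limit or a decay law, and no proof of divergence.

In this paper we supply all three. Section III A gives a monotone bound, the complete basis limit and the decay law for Löwdin and regularized Mulliken charges. Section III B treats plain Mulliken charges. The work is entirely analytical.

## II. METHODOLOGY

### A. Models and basis sets

Except in Sec. III A 3, we use a cubic supercell at the $\Gamma$ point, with $N\ge2$ atoms at distinct positions $\mathbf R_j$. All functions are real, and $\|\cdot\|$ is the $L^2$ norm.

The Hamiltonian is $H=-\frac12\nabla^2+V$, where $V$ is bounded and may include nonlocal pseudopotentials. We fix $c$ with $H+c\ge1$ and define the energy norm by $\|u\|_E^2=\langle u,(H+c)u\rangle$. The state $\psi$ is the normalized $k$th eigenfunction, and its energy $E$ is nondegenerate.

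Atom $j$ carries a finite dimensional space $X_j$ spanned by full shells $f(r)Y_{lm}$. We write $P_j$ for the orthogonal projector on $X_j$, and $X=\sum_jX_j$. We consider two kinds of basis sequence, indexed by $n$.

**(C) Confined orbitals**, the kind used in Ref. 3. Functions in $X_j$ have finite kinetic energy and vanish outside the open ball $B_j$ of radius $r_c$ about $\mathbf R_j$. The balls cover the cell, and $r_c$ is less than half its side. Every smooth function compactly supported in $B_j$ is a limit, in energy norm, of functions in $X_j$ as $n\to\infty$.

**(G) Gaussian orbitals.** Here $X_j$ consists of the periodic sums of $p(\mathbf r-\mathbf R_j)\,e^{-|\mathbf r-\mathbf R_j|^2/2\ell^2}$, with $p$ a polynomial of degree at most $n$. We take $B_j$ to be the whole cell. The same completeness property holds, because Hermite expansions converge in Schwartz space.

In both cases $P_j$ converges strongly to multiplication by the indicator function $\chi_j$ of $B_j$.

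Let $\psi_n$ be the normalized $k$th Rayleigh–Ritz vector in $X$. The Ritz values converge by the min–max principle. With a suitable sign [9],

$$\|\psi_n-\psi\|_E=(1+o(1))\min_{v\in X}\|v-\psi\|_E\to0. \tag{1}$$

We recall the argument. Let $v$ be the minimizer and $e=\psi-v$. The vectors $e/\|e\|_E$ are energy-orthogonal to $X$, so they tend weakly to zero. Rellich's theorem then gives $\|e\|=o(\|e\|_E)$. Each Ritz pair $(E_i,\phi_i)$ obeys $(E_i-E)\langle\phi_i,v\rangle=(E+c)\langle\phi_i,e\rangle$. The $E_i$ with $i\ne k$ stay away from $E$, and $\|v\|=1+O(\|e\|)$. Hence $\|\psi_n-v\|_E=O(\|e\|)$.

### B. Measures of localization

Given atomic charges $q_j$, the IPR and the entropy measure of Ref. 3 are

$$I=\sum_jq_j^2,\qquad W=\exp\Big(-\sum_jq_j\ln q_j\Big).$$

For nonnegative charges of unit sum, $1/W\le I\le\max_jq_j$.

We orthonormalize the orbitals within each atom. This leaves Mulliken charges [10] unchanged and gives the rotationally invariant form of Löwdin charges [11]. Define

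$$T\phi=(P_j\phi)_j,\qquad T^*u=\sum_ju_j,\qquad F=T^*T=\sum_jP_j,$$

where $u_j\in X_j$ and $\|u\|^2=\sum_j\|u_j\|^2$. The overlap matrix is $S=TT^*$. We write $T=UF^{1/2}$ for the polar decomposition, so that $\|U\|\le1$.

For a normalized state $\phi=T^*u$ there are three sets of charges.

* **Mulliken.** For a linearly independent basis, $q_j^{\rm M}=\langle\phi,u_j\rangle$.
* **Löwdin.** Since $S^{1/2}u=U\phi$, we have $q_j^{\rm L}=\|(U\phi)_j\|^2$.
* **Regularized Mulliken.** Eigenvectors of $S$ with eigenvalue at most a fixed $\tau\in(0,1)$ are first discarded, as in canonical orthogonalization [12]. Let $g(x)=1/x$ for $x>\tau$ and $g(x)=0$ otherwise. The projector on the retained space is $\Theta=Fg(F)$, and $q_j^\tau=\langle\Theta\phi,P_jg(F)\phi\rangle$.

If all eigenvalues of $S$ exceed $\tau$, then $q^\tau=q^{\rm M}$. For $\phi\notin X$, the last two formulas give the charges of its projection. The operator $F$ is the frame operator of the subspaces $X_j$ [13], and $q^{\rm L}$ has the form of the square root measurement of quantum information [14].

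Real space measures converge without difficulty. Since $\int|\psi_n^2-\psi^2|\le2\|\psi_n-\psi\|$, the spatial variance $\sigma^2$ tends to its exact value. So does the IPR $I_{\rm Vor}$ formed from the charges in the Voronoi cells.

## III. RESULTS

### A. Löwdin and regularized Mulliken charges

#### 1. Finite basis sets

When many atoms can each represent a state, its charge must be shared among them.

**Theorem 1.** *For any basis, any normalized $\phi$ and any $t>0$, let $\kappa_t=\langle\phi,(F+t)^{-1}\phi\rangle$. Then*

$$I^{\rm L}\le\max_jq_j^{\rm L}\le(1+t)\kappa_t,\qquad I^\tau\le(1+t/\tau)\kappa_t. \tag{2}$$

*At fixed $\phi$, the quantity $\kappa_t$ cannot increase when orbitals are added to any atom. If $\|(1-P_j)\phi\|\le\delta$ for $\nu$ different atoms, then*

$$\kappa_t\le\frac1\nu+\frac{\delta^2}{t},\qquad I^{\rm L}\le\Big(\frac1{\sqrt\nu}+\delta\Big)^2,\qquad I^\tau\le\Big(\frac1{\sqrt\nu}+\frac\delta{\sqrt\tau}\Big)^2. \tag{3}$$

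*Proof.* We have the Tikhonov variational formula

$$\kappa_t=\min_v\big\{\|v\|^2+t^{-1}\|\phi-T^*v\|^2\big\},$$

with minimizer $v=T(F+t)^{-1}\phi$. Adding orbitals enlarges the set of trial vectors, which proves monotonicity.

Put $r=\phi-T^*v$. Since $UT^*=TU^*$,

$$\|(U\phi)_j\|\le\|P_jU^*v\|+\|r\|\le\|v\|+\|r\|\le\sqrt{(1+t)\kappa_t}.$$

For the regularized charges, $I^\tau\le\|Tg(F)\phi\|^2=\langle\phi,g(F)\phi\rangle$, and $g(x)\le(1+t/\tau)/(x+t)$. This proves Eq. (2).

For Eq. (3), take $v_j=P_j\phi/\nu$ on the $\nu$ atoms and zero elsewhere, and then minimize over $t$. ∎

The IPR bounds in Eq. (3) are attained when $\phi$ belongs to $\nu$ of the atomic spaces and is orthogonal to the rest.

#### 2. The complete basis limit

Let $\nu(\mathbf r)=\sum_j\chi_j(\mathbf r)$ be the number of atoms whose orbitals reach $\mathbf r$.

**Theorem 2.** *For a basis sequence of type (C) or (G), and any states $\psi_n\to\psi$ in $L^2$,*

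$$\lim_{n\to\infty}q_j^{\rm L}=\lim_{n\to\infty}q_j^\tau=\int_{B_j}\frac{\psi(\mathbf r)^2}{\nu(\mathbf r)}\,d^3r. \tag{4}$$

*In case (G) this equals $1/N$, so that $I\to1/N$ and $W\to N$ for every state.*

*Proof.* The operators $F$ are bounded by $N$ and converge strongly to multiplication by $\nu(\mathbf r)\in[1,N]$. By polynomial approximation, $h(F)\to h(\nu)$ strongly for every continuous $h$.

Put $\xi=\nu^{-1/2}\psi$. Then $F^{1/2}\xi\to\psi$, so

$$\|U\psi_n-T\xi\|\le\|\psi_n-F^{1/2}\xi\|\to0.$$

Since $P_j\xi\to\chi_j\xi$, the Löwdin limit follows.

Next choose a continuous $h$ equal to 1 on $[0,\tau]$ and 0 on $[1,N]$. For every $\phi$ we have $\|(1-\Theta)\phi\|\le\|h(F)\phi\|\to0$. Thus $\Theta\to1$ and $g(F)=\Theta/\max(F,\tau)\to1/\nu$ strongly, with uniformly bounded norms. Substitution in $q_j^\tau$ gives Eq. (4). ∎

The proof uses only $P_j\to\chi_j$ and $\psi_n\to\psi$. It therefore covers any unconfined basis that becomes complete on each atom. It also covers self-consistent calculations with any functional, whenever their orbitals converge. Summing over occupied orbitals gives Eq. (4) for spin populations, with the spin density in place of $\psi^2$.

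For confined orbitals the limit depends on the cutoff radius. As an illustration, take a function supported within 1 Å of a threefold coordinated atom whose nearest neighbors are 2.35 Å away. It has $I_{\rm Vor}=1$. With $r_c=3.5$ Å we have $\nu\ge4$ on its support, so the converged values satisfy $I\le1/4$ and $W\ge4$.

#### 3. Decay law in an infinite network

Now consider infinitely many atoms in $\mathbb R^3$ with a positive minimum separation. We assume that the number within a distance $R$ of the origin is asymptotic to $\frac{4\pi}3\rho R^3$.

Each atom carries the Gaussians (G), without periodic summation. There are $M=(n+1)(n+2)(n+3)/6$ functions per atom. The overlaps decay rapidly with distance, so $F$ is bounded for each $n$ and Theorem 1 applies.

**Theorem 3.** *Let $\psi$ be normalized, with $\nabla^2\psi$ and $r^2\psi$ square integrable. For both Löwdin and regularized Mulliken charges,*

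$$I=\frac{\sqrt3}{16\pi\rho\ell^3}\,\frac{1+o(1)}{\sqrt M}\qquad(M\to\infty). \tag{5}$$

*The same law holds for normalized approximations with $\|\psi_n-\psi\|=o(M^{-1/4})$.*

*Proof.* Put $R=\ell\sqrt{2n}$ and $\bar\nu=\frac{4\pi}3\rho R^3$. Equation (5) states that $\bar\nu I\to1$. Fix $0<\epsilon\le1/10$ and let $s=\lfloor\epsilon^2n\rfloor$.

*Inner atoms.* Let $|\mathbf R_j|\le(1-3\epsilon)R$. Define the oscillator operators

$$\mathbf a=(\mathbf r/\ell+\ell\nabla)/\sqrt2,\qquad \mathbf b=\mathbf a-\mathbf R_j/(\sqrt2\,\ell).$$

Then $P_j$ projects on the levels $\hat n_j=\mathbf b^\dagger\cdot\mathbf b\le n$.

Let $\phi$ be the part of $\psi$ in the levels $\mathbf a^\dagger\cdot\mathbf a\le s$. The hypotheses give $\|\psi-\phi\|=O(1/n)$. The components of $\mathbf b$ preserve this subspace, and on it

$$\sum_\mu\|b_\mu v\|^2\le\big[\sqrt s+(1-3\epsilon)\sqrt n\big]^2\|v\|^2\le(1-2\epsilon)^2n\|v\|^2.$$

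Applying this $s$ times gives

$$(n-s)^s\|(1-P_j)\phi\|^2\le\langle\phi,\hat n_j(\hat n_j-1)\cdots(\hat n_j-s+1)\phi\rangle\le[(1-2\epsilon)^2n]^s.$$

Since $(1-2\epsilon)^2<1-\epsilon^2$, we obtain $\|(1-P_j)\psi\|=O(1/n)$ uniformly over the inner atoms.

We insert this in Eq. (3), use $\bar\nu/n^2\to0$, and let $\epsilon\to0$. The result is

$$\limsup\bar\nu\kappa_t\le1\quad\text{for every }t>0. \tag{6}$$

Equation (2), with $t\to0$, now gives $\limsup\bar\nu I\le1$.

*Outer atoms.* Let $|\mathbf R_j|\ge(1+3\epsilon)R$, and let $x$ be the component of $\mathbf r-\mathbf R_j$ along $\mathbf R_j$. Writing $x$ in ladder operators gives $\|x^sP_j\|\le[2\ell^2(n+s)]^{s/2}$.

Split $\psi$ at the radius $\epsilon|\mathbf R_j|$. Inside that radius $|x|\ge(1-\epsilon)|\mathbf R_j|$. Therefore

$$\|P_j\psi\|\le\frac{\|r^2\psi\|}{\epsilon^2|\mathbf R_j|^2}+\left[\frac{\sqrt{1+\epsilon^2}\,R}{(1-\epsilon)|\mathbf R_j|}\right]^s.$$

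The bracket is bounded by a constant less than one, and the series $\sum|\mathbf R_j|^{-4}$ converges at infinity. Hence

$$\sum_{\rm outer}\|P_j\psi\|^2\to0. \tag{7}$$

Since $\epsilon$ is arbitrary, $\limsup\langle F\rangle/\bar\nu\le1$, where $\langle\cdot\rangle$ is the expectation in $\psi$.

*Lower bound.* Let $y=(F+1)/\bar\nu$. We have just shown $\langle y\rangle\le1+o(1)$, and Eq. (6) gives $\langle y^{-1}\rangle\le1+o(1)$. By the Cauchy–Schwarz inequality,

$$\langle|y-1|\rangle^2\le\langle y\rangle\,\langle y-2+y^{-1}\rangle\to0. \tag{8}$$

It follows that $\|U\psi-\bar\nu^{-1/2}T\psi\|^2\le\langle|1-F/\bar\nu|\rangle\to0$. The total Löwdin charge therefore tends to one, and by Eq. (7) its outer part tends to zero.

The total regularized charge $\|\Theta\psi\|^2$ also tends to one, by Eq. (8). Using $\|T(1-\Theta)\psi\|^2\le\tau$ and Eq. (7),

$$\sum_{\rm outer}|q_j^\tau|\le\Big(\sum_{\rm outer}\|P_j\Theta\psi\|^2\Big)^{1/2}\|Tg(F)\psi\|\le(\sqrt\tau+o(1))\,O(\bar\nu^{-1/2}).$$

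In both schemes, a charge $1+o(1)$ thus sits on at most $(1+3\epsilon)^3\bar\nu(1+o(1))$ atoms. The Cauchy–Schwarz inequality and $\epsilon\to0$ give $\liminf\bar\nu I\ge1$.

Finally, $\|U\|\le1$ and $\|Tg(F)\|\le\tau^{-1/2}$. Replacing $\psi$ by $\psi_n$ therefore changes $\sqrt I$ by at most $2\tau^{-1/2}\|\psi_n-\psi\|$, which is $o(\bar\nu^{-1/2})$. ∎

No property of the state enters the coefficient in Eq. (5). The ratio of the IPRs of any two such states tends to one. This applies to a dangling bond state and a band tail state, and equally to the GGA and LDA versions of one defect state.

### B. Plain Mulliken charges

We return to the supercell and remove the threshold. In this section $\psi_n$ is the Ritz vector of a Hamiltonian that does not depend on $n$.

#### 1. Dependence on the radial functions

Let $w$ be a continuous positive function on $[0,r_c]$. Put $w_j=w(|\mathbf r-\mathbf R_j|)\chi_j$ and $\bar w=\sum_jw_j$.

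**Theorem 4.** *For every $H$, $\psi$ and $w$, any basis sequence of type (C) can be modified into a linearly independent sequence of type (C) for which*

$$\lim_{n\to\infty}q_j^{\rm M}=\int\frac{w_j}{\bar w}\,\psi^2\,d^3r. \tag{9}$$

*Only the radial functions are modified. The changes tend to zero in energy norm and lie within a vanishing distance of the nuclei. Atoms with identical bases keep identical bases.*

*Proof.* Write $\|u\|_j^2=\int_{B_j}u^2/w_j$ and $m_0=\int\psi^2/\bar w$. If $u_j$ is supported in $B_j$ and $\phi=\sum_ju_j$, expanding the square gives

$$\sum_j\Big\|u_j-\frac{w_j}{\bar w}\phi\Big\|_j^2=\sum_j\|u_j\|_j^2-\int\frac{\phi^2}{\bar w}. \tag{10}$$

We shall make the kinetic energy penalize $\sum_j\|u_j\|_j^2$.

*Trial functions.* Approximate the functions $w_j/\bar w$, boundedly and pointwise, by smooth partitions of unity $\theta_j$ compactly supported in $B_j$. Then approximate each $\theta_j\psi$ in $X_j$. A diagonal choice yields $v_j\in X_j$ with

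$$\Big\|\psi-\sum_jv_j\Big\|_E\to0,\qquad\sum_j\|v_j\|_j^2\to m_0.$$

Choose positive $\epsilon_n\to0$ so slowly that the first quantity is $o(\epsilon_n)$.

*Modified orbitals.* Take shells $f_\alpha Y_{lm}$ that span $X_j$ and are orthonormal for $\|\cdot\|_j$. To each shell assign a smooth function $z_\alpha$. We require these to have disjoint supports in $(0,1)$ and to satisfy $\frac12\|\nabla(z_\alpha Y_{lm})\|^2=1$. Define the linear map

$$Z_j(f_\alpha Y_{lm})=r_0^{-1/2}z_\alpha(r/r_0)Y_{lm},$$

and replace $X_j$ by $(1+\epsilon_nZ_j)X_j$.

For every small core radius $r_0$ we have $\frac12\|\nabla Z_ju\|^2=\|u\|_j^2$, and different cores are disjoint. As $r_0\to0$, the function $Z_ju$ tends to zero in $L^2$ and weakly in energy. At fixed $n$, therefore,

$$\Big\|\gamma\psi-\sum_j(1+\epsilon_nZ_j)u_j\Big\|_E^2\ \longrightarrow\ \Big\|\gamma\psi-\sum_ju_j\Big\|_E^2+\epsilon_n^2\sum_j\|u_j\|_j^2. \tag{11}$$

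The right side is a positive definite quadratic form in the finitely many variables $(\gamma,u)$. We can thus choose $r_0\le1/n$ such that the two sides agree to relative accuracy $1/(2n)$ for all $(\gamma,u)$.

Setting $\gamma=0$ shows that the new basis is linearly independent. Each normalized orbital changes by $O(\epsilon_n)$ in energy norm, so the new sequence is of type (C).

*The Ritz vector.* Write $\psi_n=\sum_j(1+\epsilon_nZ_j)u_j$. We use Eq. (1) to compare it with the trial function $\sum_j(1+\epsilon_nZ_j)v_j$. By Eq. (11),

$$\Big\|\psi-\sum_ju_j\Big\|_E^2+\epsilon_n^2\sum_j\|u_j\|_j^2\le\epsilon_n^2\,(m_0+o(1)).$$

Thus $\sum_ju_j\to\psi$ and $\limsup\sum_j\|u_j\|_j^2\le m_0$. Equation (10) forces $u_j\to w_j\psi/\bar w$. Since $\epsilon_nZ_ju_j\to0$, Eq. (9) follows. ∎

The right side of Eq. (9) is the Hirshfeld charge [7] with reference density $w$. For $w=e^{-\lambda r}$, it moves continuously from Eq. (4) at $\lambda=0$ to the Voronoi charge as $\lambda\to\infty$. Every number strictly between the two corresponding IPRs is therefore a fully converged Mulliken IPR of the same eigenstate.

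#### 2. Dependence on the potential

We now leave the basis untouched and perturb $H$ to $H+A$. The perturbation ranges over a Banach space $Y$.

* In case (C), $Y$ is the closure of the separable (symmetric, finite rank) nonlocal potentials in the norm $\sup|\langle u,Av\rangle|/(\|u\|_E\|v\|_E)$. We assume that each basis is linearly independent.
* In case (G), we scale the cell side to $2\pi$. Then $Y$ consists of the real analytic local potentials with $\|A\|_Y^2=\sum_{\mathbf G}e^{2|\mathbf G|}|\hat A(\mathbf G)|^2<\infty$.

Let $\mathcal O\subset Y$ be the open set on which the $k$th level is nondegenerate. It contains $A=0$.

**Theorem 5.** *For every such basis sequence and every geometry,*

$$\limsup_{n\to\infty}I^{\rm M}=\infty$$

*for all $A$ in a dense $G_\delta$ subset of $\mathcal O$.*

Charges of unit sum with $I>1$ cannot all be nonnegative. For these potentials, $W$ is therefore undefined for infinitely many $n$.

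The Gaussian case needs a bound on products of basis functions. Let $\|h\|_*^2=\sum_{\mathbf G}e^{-2|\mathbf G|}|\hat h(\mathbf G)|^2$ be the norm dual to $Y$, with the cell measure normalized to one.

**Lemma.** *The basis (G) is linearly independent. There is a constant $K$ such that $\|v\phi\|_*\ge K^{-n}\|v\|\,\|\phi\|$ for all $v,\phi\in X$ and all large $n$.*

*Proof.* For $\mathbf G\in\mathbb Z^3$,

$$\hat v(\mathbf G)=e^{-\ell^2G^2/2}h(\mathbf G),\qquad h(\mathbf G)=\sum_jp_j(\mathbf G)e^{-i\mathbf G\cdot\mathbf R_j},$$

where $\deg p_j\le n$. The terms of $h$ lie in distinct joint generalized eigenspaces of the lattice shifts. This proves linear independence.

Let $\|v\|=\|\phi\|=1$ and $m=N(n+1)$. In each coordinate, $h$ obeys a monic linear recurrence of order $m$ whose characteristic roots have modulus one. The moduli of its coefficients sum to at most $2^m$. Iterating outward from the cube $0\le G_\mu<m$ gives

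$$|\hat v(\mathbf G)|\le e^{-\ell^2G^2/2}\,2^{m(|G_1|+|G_2|+|G_3|)}\,e^{3\ell^2m^2/2}.$$

Hence there is an integer $D$, independent of $n$, such that $v$ lies uniformly within $e^{-m^2}$ of a trigonometric polynomial $p$ of degree $d=Dm$ in each variable. Let $p'$ be the corresponding polynomial for $\phi$.

The Mahler measure $\mathcal M(p)=\exp\int\ln|p|$ is multiplicative, and it is at most $\|p\|$. Mahler's inequality [15] states that the coefficient moduli of a polynomial with partial degrees $d_i$ sum to at most $2^{\sum d_i}\mathcal M$. Here $d_i\le2d$, so

$$\|pp'\|_*\ge e^{-2\sqrt3d}\,\mathcal M(p)\mathcal M(p')\ge e^{-2\sqrt3d}\,2^{-12d}\,\|p\|\,\|p'\|.$$

The error $\|v\phi-pp'\|_*=O(e^{-m^2})$ is negligible in comparison. ∎

*Proof of Theorem 5.* Label the atoms so that $B_1$ and $B_2$ overlap. Let $\mathcal O_J$ be the set of $A\in\mathcal O$ for which, at some $n\ge J$, the $k$th Ritz value is simple and $|q_1^{\rm M}|>J$. This set is open. By Baire's theorem it suffices to prove that it is dense. Fix $A\in\mathcal O$, and let $(E_n,\psi_n)$ be the $k$th Ritz pair of $H+A$.

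*A nearly null combination.* We construct $g_n\in X_1$ and $g_n'\in X_2$ with $\|g_n\|\to1$ and a small difference $f_n=g_n-g_n'$.

In case (C), let both functions converge in energy to one normalized smooth function supported in $B_1\cap B_2$. Then $\eta_n=\|f_n\|_E\to0$.

In case (G), let $g_n$ be the normalized $s$ orbital of atom 1. Let $g_n'$ be its Hermite expansion about atom 2, truncated at degree $n$ and periodically summed. This is the expansion of a coherent state, so $\eta_n=\|(1-\nabla^2)f_n\|\le C^n/\sqrt{n!}$.

In both cases $\eta_n>0$ by linear independence.

*A nearby state with a large charge.* Consider the four functions

$$\phi=\psi_n+y,\qquad y=\alpha g_n+\beta f_n,\qquad\alpha\in\{0,\eta_n^{1/4}\},\quad\beta\in\{0,\eta_n^{-1/2}\}.$$

Each $y$ is $O(\eta_n^{1/4})$ in the norm that defines $\eta_n$.

Let $Q$ extract the component on atom 1 of a function in $X$. Then $Qg_n=Qf_n=g_n$. The coefficient of $\alpha\beta$ in the quadratic polynomial $\langle\phi,Q\phi\rangle$ is therefore $\|g_n\|^2+\langle f_n,g_n\rangle\to1$. The alternating sum of this polynomial over the four choices is $\eta_n^{-1/4}(1+o(1))$. For large $n$, one choice must give

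$$|q_1^{\rm M}|=\frac{|\langle\phi,Q\phi\rangle|}{\|\phi\|^2}\ge\tfrac15\,\eta_n^{-1/4}\to\infty.$$

*Making this state a Ritz vector.* Put $\zeta=-(H+A-E_n)y$. We seek a small $A'\in Y$ with

$$\langle v,A'\phi\rangle=\langle v,\zeta\rangle\quad\text{for all }v\in X. \tag{12}$$

In case (C), take

$$A'=\frac{|\zeta\rangle\langle\phi|+|\phi\rangle\langle\zeta|}{\|\phi\|^2}-\frac{\langle\phi,\zeta\rangle}{\|\phi\|^4}\,|\phi\rangle\langle\phi|.$$

Here $\zeta$ lies in the dual of the energy space, in which $L^2$ is dense. Thus $A'\in Y$ and $\|A'\|_Y=O(\eta_n^{1/4})$.

In case (G), the Lemma shows that $v\phi\mapsto\langle v,\zeta\rangle$ is a well defined linear functional. Its norm with respect to $\|\cdot\|_*$ is $O(K^n\eta_n^{1/4})$, which tends to zero. The Riesz representation theorem provides a local potential $A'$ of that norm satisfying Eq. (12).

By Eq. (12), $\phi$ is a Ritz vector of $H+A+A'$ with Ritz value $E_n$. Since $A'\to0$, the min–max principle shows that $E_n$ is still the $k$th Ritz value, and is simple, for large $n$. Hence $A+A'\in\mathcal O_J$ for large $n$, which proves density. ∎

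## IV. CONCLUSION

We have determined the large basis behavior of the three localization measures compared in Ref. 3. Table I collects the results.

**TABLE I.** Behavior as the basis becomes complete on every atom.

| Measure | Confined orbitals | Gaussian orbitals |
|---|---|---|
| $\sigma^2$, Voronoi charges | Converge to the exact value | Converge to the exact value |
| $I$ and $W$ from Löwdin or regularized Mulliken charges | Charges converge to Eq. (4), which depends on $r_c$ | $I\to1/N$ and $W\to N$; $I\propto M^{-1/2}$ in an infinite network |
| $I$ and $W$ from plain Mulliken charges | Charges can be tuned to Eq. (9); $I$ is generically unbounded | $I$ is generically unbounded |

The decrease seen between two basis sets in Ref. 3 has an exact counterpart in the monotone ceiling of Eq. (2) and the decay law of Eq. (5). The anticipated convergence holds for the variance. It holds for Löwdin and regularized charges too, but the limit depends on the range of the orbitals. It fails generically for the plain Mulliken IPR.

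The theorems do not say how much of the SZ to DZP drop comes from the wave function and how much from the charge partition. Some of it is physical: the LDA variance reported in Ref. 3 for the frozen dangling bond grows from 19.44 to 32.14 Å². Theorems 4 and 5 assume a fixed Hamiltonian, and Theorem 5 does not single out a particular one. Projections on a fixed minimal set of orbitals are outside the scope of these limits.

A rich basis is needed for an accurate defect wave function. Comparisons of localization across basis sets should then use the variance or real space charges.
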